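\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algpseudocode}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dn}{\mathrm{dn}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\Cuts}{\textsc{PrivateCuts}}
\newcommand{\Iso}{\textsc{PrivateIso}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}

\title{Differentially Private Isotonic Regression at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{isotonic regression problem} asks for the nondecreasing function that best fits labeled data. For $n$ records on an ordered domain of size $m$, the best known $\eps$-differentially private algorithm has excess risk $O(\log m\log^2(\eps n)/(\eps n))$, against a lower bound of $\Omega(\log m/(\eps n))$. We close this gap for all convex Lipschitz losses with a polynomial-time algorithm whose excess risk is $O(\log m/(\eps n))$. It treats each level of the fit as a change-point and locates all of them at the asymptotic cost of locating one. We also prove that this rate is unattainable without convexity, and we determine the optimal risk on every finite partial order up to a squared logarithmic factor.
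\end{abstract}

\section{Introduction}

The \emph{isotonic regression problem} asks for the nondecreasing function that best fits labeled data. It arises whenever the direction of an effect is known but its shape is not. A hospital may estimate how the chance of a side effect grows with dose, or a lender may turn a credit score into a calibrated probability of default \cite{ZE02}. In both cases the fitted curve is computed from personal records and then shared.

\emph{Differential privacy} limits what such a release reveals about any one record. Suppose the domain has $m$ ordered points. Privately choosing one threshold among them costs an additive $\Theta(\log m/\eps)$ in total loss. A monotone function has a threshold at every level, and one record can influence all of them. Dividing the privacy budget among these choices has so far cost a further squared logarithm.

We show that this further cost is avoidable for convex losses, including the squared, absolute and quantile losses, and that part of it is necessary for general Lipschitz losses.

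\subsection{Related work}

Isotonic regression has a long history in statistics \cite{ABE55,BBBB72}, and its decomposition into one threshold problem per level is classical (see, e.g., \cite{HQ03}). The private problem was introduced by Ghazi, Kamath, Kumar and Manurangsi \cite{GKKM22}, which is the closest work to ours. For a Lipschitz loss on a partial order $\X$ of width $w$, they bisect the range recursively and obtain excess risk $O(w\log|\X|\log^2(\eps n)/(\eps n))$. They prove a lower bound of $\Omega((w+\log|\X|)/(\eps n))$ for large $n$. A gap of $\log^2(\eps n)$ thus remains even for a total order, and we know of no later improvement.

Our approach comes from the private change-point detector of Cummings, Krehbiel, Mei, Tuo and Zhang \cite{CKM18}; see also \cite{CKMSU19,ZKT21}. They release only a noisy maximizer of a sequence of partial sums. One record shifts all affected sums by the same step, so privacy is paid for once. Their error does not grow with the length of the sequence, because the deficit of a distant candidate outweighs the number of candidates at that distance. We carry this argument from one maximizer to a nested family of them. It matters that the sums themselves stay hidden. The binary tree mechanism \cite{DNPR10,CSS11} releases all of them with error $O(\log^2m/\eps)$, and it was recently shown to be optimal for that task \cite{BDL26,HL26}.

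We also draw on several other ideas. Our sampler is an exponential mechanism \cite{MT07} over a product partition model \cite{BH92}. A related sampler, computed by dynamic programming, is used for private quantiles in \cite{GJK21}. Scoring an output by its distance from optimality appears in \cite{RA19,AD20}. Our accuracy proof is a counting argument in the style of Peierls \cite{Pei36}.

\subsection{Our results}

\paragraph{Optimal private isotonic regression on a line.} Our algorithm \Iso\ (Algorithm~\ref{alg.iso}) is $\eps$-differentially private (Theorem~\ref{thm.priv}) and has excess risk $O(\log m/(\eps n))$ for every convex Lipschitz loss (Theorem~\ref{thm.main}). This matches the lower bound up to a constant factor. The main step is \Cuts\ (Algorithm~\ref{alg.cuts}), which solves $M-1$ nested change-point problems with maximum error $O(\log(mM)/\eps)$ (Theorem~\ref{thm.cuts}). For binary labels, this gives one release that is nearly optimal for every ratio of misclassification costs (Corollary~\ref{cor.costs}).

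\paragraph{The role of convexity.} For general Lipschitz losses we prove a lower bound of $\Omega(\log^2\min\{m,\eps n\}/(\eps n))$ (Theorem~\ref{thm.nonconvex}). In that generality, the gap in \cite{GKKM22} therefore cannot be closed by improving the algorithm alone. When $m=\eps n$, the optimal rate lies between $\log^2m/(\eps n)$ and $\log^3m/(\eps n)$, and we do not determine it.

\paragraph{Partial orders.} Let $H$ be the logarithm of the number of up-sets of $\X$. For every finite $\X$, the optimal excess risk is $\min\{1,H/(\eps n)\}$ up to a squared logarithmic factor (Theorems~\ref{thm.posetub} and~\ref{thm.posetlb}). Whether convexity removes that factor beyond total orders remains open.

\section{Preliminaries}

Section~\ref{s.iso} sets up the regression problem, Section~\ref{s.dp} reviews privacy, and Section~\ref{s.aux} records two outside results. Logarithms are natural unless a base is shown.

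\subsection{Isotonic regression background}\label{s.iso}

A database consists of $n$ records $(x_i,y_i)$, where $x_i$ lies in a finite partial order $\X$ and $y_i$ is a label. The loss $\ell(\theta,y)$ is $1$-Lipschitz in the prediction $\theta\in[0,1]$. For an $L$-Lipschitz loss, all bounds scale by $L$. The total loss of $f:\X\to[0,1]$ is $F(f)=\sum_i\ell(f(x_i),y_i)$.

\begin{definition}[Excess risk]
An algorithm that outputs a monotone $\tilde f$ has \emph{excess risk} at most $\alpha$ if, on every database, $\E[F(\tilde f)]\le\min_fF(f)+\alpha n$, where $f$ ranges over monotone functions.
\end{definition}

Excess risk $1$ is trivial. For $Q\subseteq\X$ and an interval $C\subseteq[0,1]$, let $\OPT(Q,C)$ be the least total loss of the records in $Q$ under a monotone map $Q\to C$. An \emph{up-set} is a subset of $\X$ that is closed upward. On the line $\X=[m]$, we write $(a,b]=\{a+1,\dots,b\}$.

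\subsection{Differential privacy background}\label{s.dp}

\begin{definition}[Differential privacy \cite{DMNS06}]
An algorithm is \emph{$\eps$-differentially private} if replacing one record changes the probability of any set of outputs by a factor of at most $e^\eps$.
\end{definition}

Replacing $r$ records then changes probabilities by at most $e^{r\eps}$, and privacy parameters add under adaptive composition.

\begin{lemma}[Exponential mechanism \cite{MT07}]\label{lem.em}
Sample $o$ from a finite set with probability proportional to $\mu(o)e^{-\lambda s(o)}$. If $\mu$ is fixed and each score $s(o)$ changes by at most $c$, then each probability changes by a factor of at most $e^{2\lambda c}$. If $\mu$ is uniform on $N$ outputs, then $\E[s(o)]\le\min s+(\log N)/\lambda$.
\end{lemma}

\subsection{Auxiliary results}\label{s.aux}

We use Hoeffding's inequality in the following form: a sum of $k$ independent fair bits is at most $k/2-a$ with probability at most $e^{-2a^2/k}$. Section~\ref{s.poset} also needs the central element theorem.

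\begin{lemma}[Linial and Saks \cite{LS85}]\label{lem.ls}
Every nonempty finite partial order has an element that belongs to between $1/6$ and $5/6$ of its up-sets.
\end{lemma}

\section{Private isotonic regression on a line}

In this section $\X=[m]$. Table~\ref{tab} summarizes our bounds, including those of Section~\ref{s.poset}.

\begin{table}[h]\centering
\begin{tabular}{lcccc}\hline
Setting & Upper \cite{GKKM22} & Lower \cite{GKKM22} & Upper (here) & Lower (here)\\\hline
Line, convex & $\log m\log^2(\eps n)$ & $\log m$ & $\log m$ & $\log m$\\
Line, Lipschitz & $\log m\log^2(\eps n)$ & $\log m$ & $\Lambda^2\log m$ & $\log m+\Lambda^2$\\
Partial order & $w\log|\X|\log^2(\eps n)$ & $w+\log|\X|$ & $\Lambda^2H$ & $H$\\\hline
\end{tabular}
\caption{Excess risk multiplied by $\eps n$, up to constants, for small $\eps$ and $\eps n\ge H$. Here $\Lambda=\log(2+\min\{|\X|/H,\eps n\})$, and $H=\log(m+1)$ on the line.}\label{tab}
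\end{table}

\subsection{Algorithm}

We begin with a discrete problem. Fix $M\ge2$, and suppose each label $y$ comes with \emph{slopes}
\[
-1\le\gamma_1(y)\le\dots\le\gamma_{M-1}(y)\le1.
\]
These will be derivatives of a convex loss at $M-1$ levels. Define
\[
g_j(x)=\sum_{i:\,x_i=x}\gamma_j(y_i)\quad(1\le j<M),\qquad g_0(x)=-(n+1),\qquad g_M(x)=n+1.
\]
Then $g_j(x)$ is nondecreasing in $j$. Write $g_j(J)=\sum_{x\in J}g_j(x)$, and let $G_j(r)=g_j((0,r])$ for $0\le r\le m$. Maximizing $G_j$ is a change-point problem. If $\gamma_j$ is the log-likelihood ratio of the pre-change law to the post-change law, it is the problem solved in \cite{CKM18}.

A \emph{block} is a pair $b=(I,v)$, where $I\subseteq[m]$ is a nonempty interval and $v\in\{0,\dots,M-1\}$ is its \emph{value}. A \emph{segmentation} $S$ is a partition of $[m]$ into blocks with nondecreasing values. Adjacent blocks may have the same value. Let $f_S(x)$ be the value of the block containing $x$. The \emph{cut} and the \emph{error} of $S$ at level $j\in[M-1]$ are
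\[
p_j(S)=|\{x:f_S(x)<j\}|,\qquad e_j(S)=\max_rG_j(r)-G_j(p_j(S)).
\]

We score a block by how much it would gain from moving. The best gains from lowering a prefix and from raising a suffix by one level are
\[
\dn(b)=\max_{J\text{ prefix of }I}g_v(J),\qquad \up(b)=\max_{J\text{ suffix of }I}\big(-g_{v+1}(J)\big),
\]
where $J$ may be empty. Given a tolerance $\Delta>0$, set $s(b)=s^-(b)+s^+(b)$, where
\begin{equation}\label{eq.score}
s^-(b)=\max\{0,\ g_v(I),\ \dn(b)-\Delta\},\qquad s^+(b)=\max\{0,\ -g_{v+1}(I),\ \up(b)-\Delta\}.
\end{equation}
Let $s(S)=\sum_{b\in S}s(b)$. Moving a whole block gets no tolerance, since such tolerances would accumulate between a wrong cut and the right one. Moving part of a block can be given tolerance, since a cut splits at most one block. We will use the inequalities
\begin{equation}\label{eq.basic}
s(b)\ge s^-(b)\ge g_v(I),\qquad \dn(b)-\Delta\le s^-(b)\le\dn(b),\qquad \up(b)-\Delta\le s^+(b)\le\up(b).
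\end{equation}

\begin{algorithm}[h]
\caption{Private nested change-points: \Cuts$(D,\gamma,\lambda)$}\label{alg.cuts}
\begin{algorithmic}
\State \textbf{Input:} database $D$ on $[m]$, slopes $\gamma_1,\dots,\gamma_{M-1}$, parameter $\lambda>0$
\State Set $\kappa=\log(2mM)$ and $\Delta=2\kappa/\lambda$
\State Sample a segmentation $S$ with probability proportional to $W(S)=\prod_{b\in S}e^{-\kappa-\lambda s(b)}$
\State Output $f_S$
\end{algorithmic}
\end{algorithm}

The regression algorithm uses \Cuts\ to assign each point to one of $4m$ cells of the range, and then repeats inside each occupied cell. Most cells are empty, so the later rounds are cheap. In a call on a subinterval $Q$, the domain size is $|Q|$, while $n$ remains the size of the full database.

\begin{algorithm}[h]
\caption{Private isotonic regression: \Iso$(D,\ell,\eps)$}\label{alg.iso}
\begin{algorithmic}
\State \textbf{Input:} database $D$ on $[m]$, convex $1$-Lipschitz loss $\ell$, privacy parameter $\eps$
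\State Set $M=4m$, and let $R$ be the least positive integer with $M^R\ge\eps n$
\State Start with the single task $([m],[0,1])$
\For{$r=0,\dots,R-1$}
\For{each task $(Q,[a,a+h])$ present at the start of round $r$}
\State Set $\theta_j=a+jh/M$ for $0\le j\le M$
\State Let $\gamma_j(y)$ be the right derivative of $\ell(\cdot,y)$ at $\theta_j$, for $1\le j<M$
\State Compute $f=\Cuts(\text{records in }Q,\ \gamma,\ \lambda_r)$ with $\lambda_r=\eps/2^{r+4}$
\State Replace the task by the tasks $(f^{-1}(v),[\theta_v,\theta_{v+1}])$ with $f^{-1}(v)\ne\emptyset$
\EndFor
\EndFor
\State Output $\tilde f$, which maps each point to the left endpoint of its final cell
\end{algorithmic}
\end{algorithm}

Both algorithms can be implemented exactly. When $I$ is extended by one point, $\dn$ and $\up$ can be updated in constant time; the update for $\up$ is the CUSUM recursion \cite{Pag54}. Let $Z(t,v)$ be the total weight of segmentations of $(0,t]$ with values at most $v$. Then $Z(0,v)=1$, and for $t\ge1$ we have $Z(t,-1)=0$ and
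\[
Z(t,v)=Z(t,v-1)+\sum_{t'<t}Z(t',v)\,e^{-\kappa-\lambda s((t',t],v)}.
\]
Backward sampling from this table produces $S$. Hence \Iso\ uses $O((m^3+nm)R)$ arithmetic operations and derivative evaluations. This is slower than the near-linear implementations in \cite{GKKM22} for the absolute and squared losses.

\subsection{Theoretical properties under the convexity assumption}

We first prove privacy, which holds for all inputs.

\begin{theorem}\label{thm.priv}
\Cuts\ is $8\lambda$-differentially private, and \Iso\ is $\eps$-differentially private.
\end{theorem}

\begin{proof}
Hold $g_0$ and $g_M$ fixed. Adding or removing a record at $x$ changes each $g_j(x)$ by at most $1$ and changes no other slope. In any segmentation exactly one block contains $x$, and each of its two scores in \eqref{eq.score} changes by at most $1$. By Lemma~\ref{lem.em}, output probabilities change by at most $e^{4\lambda}$. A replacement is one removal and one addition, which gives the first claim.

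The tasks in a round of \Iso\ have disjoint domains, which are determined by earlier outputs. The removal and the addition therefore affect one task each, and round $r$ is $8\lambda_r$-differentially private. Finally, $\sum_r8\lambda_r\le\eps$.
\end{proof}

We turn to accuracy. The usual guarantee for the exponential mechanism is too weak here, because the score of a typical sample may grow with its number of blocks. Instead we compare each inaccurate segmentation with a local repair of it. A cut with error $e$ can be repaired using $O(1+e/\Delta)$ new blocks, and the repair lowers the score by nearly $e$. As in \cite{CKM18}, this deficit outweighs the number of ways to make the error.

\begin{theorem}\label{thm.cuts}
For every database and every $t>0$, the segmentation sampled by \Cuts\ satisfies
\[
\Pr\Big[\max_je_j(S)\ge t\Big]\le e^{13\kappa-\lambda t/2}.
\]
In particular, $\E[\max_je_j(S)]\le28\kappa/\lambda$.
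\end{theorem}

For the proof, fix maximizers $q_j$ of $G_j$ with $0=q_0\le q_1\le\dots\le q_M=m$. The largest maximizers have this property: if $q_{j+1}<q_j$, then $g_{j+1}((q_{j+1},q_j])\ge g_j((q_{j+1},q_j])\ge0$, so $q_j$ would also maximize $G_{j+1}$. Optimality of $q_j$ and monotonicity of the slopes give
\begin{equation}\label{eq.star}
g_l((r,q_j])\ge0\quad\text{if }l\ge j,\ r\le q_j;\qquad\qquad g_l((q_j,r])\le0\quad\text{if }l\le j,\ r\ge q_j.
\end{equation}

\begin{lemma}[Repair]\label{lem.repair}
Suppose $p_j(S)<q_j$, and let $e=e_j(S)$. One can replace a nonempty run of consecutive blocks of $S$ by at most $4+e/\Delta$ blocks to obtain a segmentation $S'$ with $s(S')\le s(S)-e+4\Delta$.
\end{lemma}

\begin{proof}
Write $p=p_j(S)$ and $q=q_j$, so that $e=g_j((p,q])$. Choose $a<j$ with $q_a\le p<q_{a+1}$, and put $z=q_a$. We rebuild $(z,q]$ and then adjust the blocks on either side. No block of $S$ contains both $p$ and $p+1$. Thus the blocks meeting $(0,z]$ are distinct from those meeting $(p,q]$, and we may account for their scores separately.

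\emph{The middle.} Set $a_0=a$. While $a_i<j$, let $a_{i+1}$ be the least $l\in(a_i,j]$ with $g_l((q_{a_i},q_l])>\Delta$, or $j$ if there is none. This divides $(z,q]$ into intervals $I_i=(q_{a_i},q_{a_{i+1}}]$ for $0\le i<k$. We discard any empty interval. For $a_i\le l<a_{i+1}$ and any prefix $J$ of $I_i$, optimality of $q_l$ gives
\begin{equation}\label{eq.prefix}
g_l(J)\le g_l((q_{a_i},q_l])\le\Delta.
\end{equation}
By \eqref{eq.star}, $g_{a_i}(I_i)\le0\le g_{a_{i+1}}(I_i)$. Hence some $v\in[a_i,a_{i+1})$ satisfies $g_v(I_i)\le0\le g_{v+1}(I_i)$. We use the block $b=(I_i,v)$ and claim that $s(b)=0$.

By \eqref{eq.prefix}, $\dn(b)\le\Delta$. If $v+1=a_{i+1}$, then $\up(b)=0$ by \eqref{eq.star}. Otherwise, every suffix $J$ satisfies
\[
-g_{v+1}(J)=g_{v+1}(I_i\setminus J)-g_{v+1}(I_i)\le\Delta
\]
by \eqref{eq.prefix}. This proves the claim.

To count these blocks, note that $g_j(I_i)\ge g_{a_{i+1}}(I_i)>\Delta$ for $i\le k-2$, and that $g_j(I_{k-1})\ge0$. Also $p<q_{a_1}$, and $g_j((p,q_{a_1}])\ge0$ by \eqref{eq.star}. Therefore
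\[
e=g_j((p,q_{a_1}])+\sum_{i\ge1}g_j(I_i)\ge(k-2)\Delta,
\]
so the middle uses at most $2+e/\Delta$ blocks. Their values are nondecreasing and lie in $[a,j-1]$.

\emph{The right side.} Every block of $S$ meeting $(p,q]$ has value at least $j$. By \eqref{eq.basic}, each such block $(I,v)$ lying before the block that contains $q$ has score at least $g_j(I)$. We delete these blocks. Let $b=(I,v)$ be the block containing $q$, and let $I'=I\cap(p,q]$. We replace $b$ by $b'=(I\setminus I',v)$. If this is empty, we omit it and take $\dn(b')=\up(b')=s(b')=0$.

Since $I'$ is a prefix of $I$, we have $\dn(b')\le\dn(b)-g_v(I')\le\dn(b)-g_j(I')$ and $\up(b')\le\up(b)$. By \eqref{eq.basic},
\[
s(b')\le\dn(b')+\up(b')\le s(b)+2\Delta-g_j(I').
\]
In total, the right side lowers the score by at least $g_j((p,q])-2\Delta=e-2\Delta$.

\emph{The left side.} If $z=0$ there is nothing to do. Otherwise let $b=(I,v)$ now denote the block of $S$ containing $z$. There are two cases.

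If $v<a$, replace $b$ by $b'=(I\cap(0,z],v)$. Clearly $\dn(b')\le\dn(b)$. The removed part $I''=I\cap(z,m]$ has $g_{v+1}(I'')\le0$ by \eqref{eq.star}. So each suffix $J$ of $I\cap(0,z]$ satisfies $-g_{v+1}(J)\le-g_{v+1}(J\cup I'')\le\up(b)$. Hence $\up(b')\le\up(b)$, and $s(b')\le s(b)+2\Delta$.

If $v\ge a$, take all blocks of value at least $a$ that meet $(0,z]$. Merge their parts inside $(0,z]$ into one block $b'=(K,a)$. By \eqref{eq.star}, each suffix $J$ of $K$ has $g_{a+1}(J)\ge g_a(J)\ge0$. Thus $\up(b')=0$ and $\dn(b')=g_a(K)$, which gives $s(b')\le g_a(K)$. Each merged block other than $b$ contributes at most its own score to $g_a(K)$. The block $b$ contributes at most $\dn(b)\le s(b)+\Delta$.

In either case the left side creates one block and raises the score by at most $2\Delta$. All its values are at most $a$, and all values on the right side are at least $j$, so $S'$ is a segmentation. Any other deleted block has nonnegative score. Adding the three contributions proves the lemma.
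\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.cuts}]
Fix $j$, and let $\mathcal B$ be the set of segmentations with $p_j(S)<q_j$ and $e_j(S)\ge t$. Apply Lemma~\ref{lem.repair} to $S\in\mathcal B$, and let $k$ be the number of blocks removed. Since $\lambda\Delta=2\kappa$,
\[
\frac{W(S)}{W(S')}\le\exp\Big(-k\kappa+\kappa\big(4+e/\Delta\big)-\lambda(e-4\Delta)\Big)\le e^{-k\kappa}\,e^{12\kappa-\lambda t/2}.
\]
We can recover $S$ from $S'$ and the removed run, because the two segmentations agree outside that run. A run of $k$ blocks is specified by its starting point and by the endpoint and value of each block. There are at most $m(mM)^k$ such runs. As $e^{-\kappa}=1/(2mM)$,
\[
\sum_{S\in\mathcal B}W(S)\le e^{12\kappa-\lambda t/2}\sum_{S'}W(S')\sum_{k\ge1}m2^{-k}=m\,e^{12\kappa-\lambda t/2}\sum_{S'}W(S').
\]
Thus $\Pr[S\in\mathcal B]\le me^{12\kappa-\lambda t/2}$.

For the case $p_j(S)>q_j$, reverse the domain, replace each value $v$ by $M-1-v$, and replace $g_l$ by $-g_{M-l}$. This exchanges $\dn$ with $\up$ and $s^-$ with $s^+$, so it preserves weights. It maps the cuts $p_j,q_j$ to the cuts $m-p_j,m-q_j$ at level $M-j$ and preserves their errors. The same bound therefore applies.

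A union bound over both cases and all levels costs a factor $2M$, and $2mM=e^\kappa$. Integrating the tail gives $\E[\max_je_j]\le(26\kappa+2)/\lambda\le28\kappa/\lambda$.
\end{proof}

The guarantee holds at all levels simultaneously, which is useful in its own right. For labels in $\{0,1\}$, let $c_\theta(r)$ be the cost of predicting $1$ exactly when $x>r$. Here a false positive costs $\theta$ and a false negative costs $1-\theta$.

\begin{corollary}\label{cor.costs}
For $\eps\le1$, an $\eps$-differentially private algorithm outputs cuts $(p_\theta)_{\theta\in[0,1]}$ such that, with probability at least $1-\beta$, every $\theta$ satisfies $c_\theta(p_\theta)\le\min_rc_\theta(r)+O(\log(2mn/\beta)/\eps)$.
\end{corollary}

\begin{proof}
Run \Cuts\ with $M=n+1$, $\gamma_j(y)=j/M-y$ and $\lambda=\eps/8$. Given $\theta$, use the cut at a level $j$ with $|\theta-j/M|\le1/M$. Up to a term independent of $r$, we have $c_\theta(r)=-\sum_{i:x_i\le r}(\theta-y_i)$. The excess cost is therefore at most $e_j+n/M\le e_j+1$.
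\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm.main}
For every convex $1$-Lipschitz loss and all $m$, $n$ and $\eps>0$, \Iso\ has excess risk at most $900\log(8m^2)/(\eps n)$.
\end{theorem}

\begin{proof}
The output is monotone, since each round assigns cells in nondecreasing order. Consider one task $(Q,C)$ with $C=[a,a+h]$, and identify $Q$ with $[|Q|]$. Let $S$ be the segmentation sampled for it, and let $(Q_v,C_v)$ be the resulting tasks. We claim that
\begin{equation}\label{eq.task}
\sum_v\OPT(Q_v,C_v)-\OPT(Q,C)\le h\max_je_j(S).
\end{equation}

Let $f^*$ attain $\OPT(Q,C)$, and let $f'(x)$ be the point of the cell assigned to $x$ that is nearest to $f^*(x)$. Then $f'$ is feasible for all the new tasks. Let $F_x$ be the total loss of the records at $x$, as a function of the prediction. The loss of $f'$ exceeds that of $f^*$ by
\[
\int_C\Big(\sum_{x:\,f^*(x)\le\theta<f'(x)}F_x'(\theta)\ -\sum_{x:\,f'(x)\le\theta<f^*(x)}F_x'(\theta)\Big)\,d\theta.
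\]
Fix $\theta\in(\theta_v,\theta_{v+1})$ at which all derivatives exist. Convexity gives $g_v(x)\le F'_x(\theta)\le g_{v+1}(x)$. Let $r=|\{x:f^*(x)\le\theta\}|$, and set $p_0=0$ and $p_M=|Q|$. The first sum ranges over $(p_{v+1},r]$ and the second over $(r,p_v]$. At most one of these intervals is nonempty. If it is the first, the integrand is at most $G_{v+1}(r)-G_{v+1}(p_{v+1})\le e_{v+1}$. If it is the second, the integrand is at most $G_v(r)-G_v(p_v)\le e_v$. This proves \eqref{eq.task}.

Put $\bar\kappa=\log(8m^2)$, which bounds $\kappa$ in every call. Tasks in round $r$ have $h=M^{-r}$. By Theorem~\ref{thm.cuts}, the expectation of \eqref{eq.task}, given the earlier rounds, is at most $448\bar\kappa(2m)^{-r}/\eps$. Round $0$ has one task, and every later round has at most $m$. Rounding to the left endpoints of the final cells costs at most $nM^{-R}\le1/\eps$. Summing \eqref{eq.task} over all tasks gives
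\[
\E[F(\tilde f)]-\OPT([m],[0,1])\le\frac{448\bar\kappa}{\eps}\Big(1+\sum_{r\ge1}m(2m)^{-r}\Big)+\frac1\eps\le\frac{900\bar\kappa}{\eps}.\qedhere
\]
\end{proof}

Together with the lower bound of \cite{GKKM22}, or with Theorem~\ref{thm.posetlb} below, this shows that the optimal excess risk for the absolute and squared losses is $\Theta(\min\{1,\log m/(\eps n)\})$ when $m\ge2$ and $\eps\le1/16$.

\subsection{Relaxing the convexity assumption}

Without convexity, one record can influence logarithmically many decisions that all matter. We show that this forces a second logarithm.

\begin{theorem}\label{thm.nonconvex}
Let $\eps\le1$, and let $N=\min\{m,\eps n\}$ be sufficiently large. There is a $1$-Lipschitz loss for which every $\eps$-differentially private algorithm on $[m]$ has excess risk $\Omega(\log^2N/(\eps n))$.
\end{theorem}

\begin{proof}
Let $k=\lfloor c_0\log N\rfloor\ge1200$ for a small constant $c_0>0$, and let $\sigma=\lfloor k/(600\eps)\rfloor\ge k/(1200\eps)$. We use finitely many labels, each naming a loss function. Every such function is piecewise linear, with breakpoints at multiples of $\eta=3^{-k}/2$. Rounding $f$ to $\eta\lfloor f/\eta+\xi\rfloor$, with a single uniform $\xi\in[0,1)$, preserves monotonicity and expected loss. We may therefore assume that the output lies on this grid.

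\emph{The domain.} A \emph{leaf} is a word $x=(c_1,d_1,\dots,c_k,d_k)$ with bits $c_t\in\{0,1\}$ and digits $d_t\in\{0,1,2\}$. Leaves are ordered lexicographically. The \emph{cell} of $x$ is the closed ternary interval with digits $d_1,\dots,d_k$. For $t\in[k]$, the prefix $u_t=(c_1,d_1,\dots,c_{t-1},d_{t-1})$ is a \emph{node} of depth $t$. Its range $I_{u_t}$ is the closed ternary interval with digits $d_1,\dots,d_{t-1}$. For each node $u$, we insert a \emph{guard} point between the leaves extending $(u,0)$ and those extending $(u,1)$. This uses at most $2\cdot6^k\le m$ points.

A \emph{policy} $\pi$ assigns a bit to each node. It reaches the root, and from a reached node $u$ it reaches the three words $(u,\pi(u),d)$. It thus reaches one leaf for each cell. Define a monotone function $f_\pi$ as follows. Each reached leaf gets the midpoint of its cell. At a reached node $u$, the guard and all points on the unchosen side get $\max I_u$ if $\pi(u)=0$, and $\min I_u$ if $\pi(u)=1$.

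\emph{Forcing a policy.} Given a monotone grid function $f$, call a leaf \emph{active} if its value is the midpoint of its own cell. Call a leaf \emph{misplaced} if its value is the midpoint of another cell, and call a guard misplaced if its value is interior to its node's range. Define
\[
V(f)=6^k\cdot\#\{\text{misplaced points}\}-\#\{\text{active leaves}\}.
\]
Then $V(f_\pi)=-3^k$. We claim that any $f$ with $V(f)\le-3^k$ agrees with some $f_\pi$ on the leaves.

Such an $f$ has no misplaced point, as otherwise $V(f)\ge0$. Two active leaves cannot first differ in a bit, since the guard between them would be misplaced. Hence there is exactly one active leaf per cell, and the active leaves are those reached by some policy $\pi$. Any other leaf $x$ lies on the unchosen side of a reached node $u$. Say $\pi(u)=0$; the other case is symmetric. The guard of $u$ follows an active leaf and is not misplaced, so $f(x)\ge\max I_u$. If there is a cell just above $I_u$, its active leaf follows $x$. Since $x$ is not misplaced, $f(x)=\max I_u$. This proves the claim.

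\emph{The secret records.} Let $\psi_u(\theta)=\min\{\mathrm{dist}(\theta,\mathbb R\setminus I_u),|I_u|/3\}$. If a leaf $x$ extends $(u,c,1)$, then
\begin{equation}\label{eq.psi}
\psi_u(f_\pi(x))=\frac{|I_u|}{3}\cdot\mathbf 1\{\pi\text{ reaches }u\text{ and }\pi(u)=c\}.
\end{equation}
Indeed, $f_\pi(x)$ lies in the middle third of $I_u$ when this condition holds. Otherwise it is an endpoint of a range containing $I_u$.

For a leaf $x$, let $T(x)=\{t:d_t=1\}$. For $\zeta\in\{-1,0,1\}^{T(x)}$, a record of \emph{type} $(x,\zeta)$ sits at $x$ and has loss $\sum_{t\in T(x)}\zeta_t\psi_{u_t}$. This loss is $1$-Lipschitz, because $\psi_{u_t}$ varies only on the outer thirds of $I_{u_t}$ and all later ranges lie in its middle third.

Draw independent counts $N_{x,\zeta}$ uniformly from $\{0,\dots,2^k\sigma-1\}$, and include that many records of each type. Draw independent fair bits $b(u,c)$. For a node $u$ of depth $t$, define the offset
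\[
o(u,c)=\sigma b(u,c)-\sum_{x\text{ extending }(u,c,1)}\ \sum_\zeta\zeta_tN_{x,\zeta}.
\]
At a fixed leaf extending $(u,c,1)$, add $|o(u,c)|$ records with loss $\mathrm{sign}(o(u,c))\psi_u$. Reserve a fixed set of database positions for each type and each offset, and fill unused positions with records of zero loss. In all, $n_0=2^{O(k)}\sigma$ positions suffice. By \eqref{eq.psi}, these records give $f_\pi$ the loss
\begin{equation}\label{eq.policy}
\sigma\sum_{u\text{ reached}}\frac{|I_u|}3\,b(u,\pi(u))=\sigma\,\E_d\Big[\sum_{t:\,d_t=1}b(u_t,c_t)\Big],
\end{equation}
where $d$ is uniform in $\{0,1,2\}^k$ and $(c_1,d_1,\dots,c_k,d_k)$ is the leaf reached with digits $d$.

Finally, add fixed records whose total loss on grid functions is $n_0V(f)$. Each interpolates $\pm\eta$ times an indicator on the grid, and $2^{O(k)}\sigma$ of them suffice. For small $c_0$, all records fit in a database of size $n$, which we pad with zero losses. The secret records affect any comparison of two functions by at most $n_0$. By the claim, an output that agrees with no $f_\pi$ on the leaves is therefore no better than any $f_\pi$. After post-processing, the algorithm outputs a policy.

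\emph{The privacy constraint.} Fix $d$, and let $T=\{t:d_t=1\}$. For a leaf $x$ with digits $d$, let $A_x$ be the event that the output reaches $x$, and let $b_x=(b(u_t,c_t))_{t\in T}$. Take $\omega,\omega'\in\{0,1\}^T$. Suppose we change $b_x$ from $\omega$ to $\omega'$ and lower $N_{x,\omega-\omega'}$ by $\sigma$. Every offset stays the same, so only $\sigma$ records change. This is possible unless $N_{x,\omega-\omega'}<\sigma$, which has probability $2^{-k}$. Since the counts are uniform,
\[
\Pr[A_x\mid b_x=\omega]\le e^{\eps\sigma}\Pr[A_x\mid b_x=\omega']+2^{-k}.
\]
Averaging over $\omega'$ gives $\Pr[A_x\mid b_x=\omega]\le e^{\eps\sigma}\Pr[A_x]+2^{-k}$.

Let $Y=|T|/2-\|b_x\|_1$, where $x$ is the reached leaf. The $2^k$ events $A_x$ partition the sample space, and each $b_x$ is uniform. Hoeffding's inequality therefore gives, for $a>0$,
\[
\Pr[Y\ge a]\le e^{-2a^2/k}\sum_x\big(e^{\eps\sigma}\Pr[A_x]+2^{-k}\big)\le e^{\eps\sigma+1-2a^2/k}.
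\]
Integrating, $\E[\max\{Y,0\}^2]\le k(\eps\sigma+2)/2\le k^2/600$, so $\E[Y]\le k/24$. As $\E_d|T|=k/3$, the expected value of \eqref{eq.policy} for the algorithm is at least $\sigma(k/6-k/24)$.

The policy that picks the smaller of $b(u,0)$ and $b(u,1)$ at every node has expected value $\sigma k/12$. The expected excess total loss is thus at least $\sigma k/24=\Omega(k^2/\eps)$.
\end{proof}

\section{Private isotonic regression on partial orders}\label{s.poset}

Let $\X$ be any nonempty finite partial order, let $i(\X)$ be its number of up-sets, and put $H=\log i(\X)$. An up-set is determined by its intersection with each chain of a Dilworth partition, so $H\le w\log(|\X|+1)$. Also $i(\X)\ge\max\{2^w,|\X|+1\}$. Thus $H$ lies between the two quantities in the bounds of \cite{GKKM22}, up to constants. We show that it governs the risk on every partial order.

The upper bound uses the bisection algorithm of \cite{GKKM22} with a different division of the privacy budget.

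\begin{theorem}\label{thm.posetub}
For every $1$-Lipschitz loss, some $\eps$-differentially private algorithm has excess risk $O(\Lambda^2H/(\eps n))$, where $\Lambda=\log(2+\min\{|\X|/H,\eps n\})$.
\end{theorem}

\begin{proof}
Start from the task $(\X,[0,1])$, and run rounds $t=0,\dots,R-1$, where $R=\max\{1,\lceil\log_2(\eps n)\rceil\}$. A task $(Q,C)$ in round $t$ has $|C|=2^{-t}$. Let $C_0,C_1$ be the lower and upper halves of $C$, and give each up-set $U$ of $Q$ the score
\[
2^t\big(\OPT(Q\setminus U,C_0)+\OPT(U,C_1)\big).
\]
Sample $U$ by the exponential mechanism with uniform prior and parameter $\lambda_t$, and create the two corresponding tasks. At the end, output the left endpoints of the cells. This function is monotone.

Subtracting $\ell(\min C,y)$ from each record's loss does not affect the sampling. After this subtraction, adding or removing a record changes each score by at most $1$. The algorithm is therefore $4\sum_t\lambda_t$-differentially private.

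The least score is $2^t\OPT(Q,C)$. By Lemma~\ref{lem.em}, a task raises the sum of the optima by at most $2^{-t}\log i(Q)/\lambda_t$ in expectation. Taking upward closures embeds the up-sets of $Q$ in those of $\X$, so $\log i(Q)\le\min\{H,|Q|\}$. Round $t$ has at most $2^t$ tasks with disjoint domains. Its total cost is thus at most $a_t/\lambda_t$, where $a_t=\min\{H,2^{-t}|\X|\}$.

Let $A=\sum_{t<R}\sqrt{a_t}=O(\Lambda\sqrt H)$, and choose $\lambda_t=\eps\sqrt{a_t}/(4A)$. The rounds cost $4A^2/\eps$ in total, and the final rounding costs at most $1/\eps$.
\end{proof}

For the lower bound, Lemma~\ref{lem.ls} supplies a complete decision tree of depth $\Omega(H)$ all of whose branches are realized by up-sets. That such trees are hard to learn under pure privacy is due to Feldman and Xiao \cite{FX15}. We give a direct argument for empirical risk.

\begin{theorem}\label{thm.posetlb}
Let $|\X|\ge2$ and $\eps\le1/16$. For each of the losses $|\theta-y|$ and $(\theta-y)^2/2$, every $\eps$-differentially private algorithm has excess risk $\Omega(\min\{1,H/(\eps n)\})$.
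\end{theorem}

\begin{proof}
Fix a maximal element $z$, and start with $Q=\X\setminus\{z\}$. Since $i(Q)\ge\max\{2,i(\X)/2\}$, we have $\log i(Q)\ge H/2$. Repeatedly take an element $x_t$ of $Q$ given by Lemma~\ref{lem.ls}, and draw a fair bit $y_t$. If $y_t=1$, delete from $Q$ all elements $\ge x_t$. Otherwise delete all elements $\le x_t$. The up-sets of the remaining order correspond to the up-sets consistent with the labels so far. Their number falls by a factor of at most $6$ per step, so the process can run for $k_0=\lceil H/(2\log6)\rceil$ steps.

Run it for $k=\min\{k_0,n\}$ steps, and set $r=\min\{\lfloor1/(16\eps)\rfloor,\lfloor n/k\rfloor\}$. Then $kr=\Omega(\min\{n,H/\eps\})$. Form a database with $r$ copies of each $(x_t,y_t)$, padded with copies of $(z,1)$. The indicator of a consistent up-set containing $z$ has zero loss.

For any fixed $f$, the events $\mathbf 1\{f(x_t)>1/2\}\ne y_t$ are independent and have probability $1/2$, since $x_t$ depends only on earlier bits. At most $k/4$ of them occur with probability at most $e^{-k/8}$. Our database differs in at most $kr$ records from the one consisting entirely of $(z,1)$. By privacy, the algorithm makes at most $k/4$ such errors with probability at most $e^{\eps kr-k/8}\le e^{-1/16}$. Each error costs at least $r/8$, so the expected loss is $\Omega(kr)$.
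\end{proof}

\end{document}
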